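\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Prune}{\mathrm{Prune}}
\newcommand{\Solve}{\mathrm{Solve}}

\title{A Near-Linear Time FPTAS for the Weighted Number of Tardy Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem $1\|\sum w_jU_j$ of minimizing the weighted number of tardy jobs on one machine, which is the 0-1 knapsack problem with a separate deadline for every item. Knapsack has had a fully polynomial time approximation scheme (FPTAS) with near-linear dependence on the number $n$ of items since 1975. For tardy jobs, the schemes of Sahni (1976) and of Gens and Levner (1981) take $\tO(n^2/\eps)$ time,\footnote{$\tO$ suppresses factors that are polynomial in $\log(n/\eps)$.} and to our knowledge every later scheme is still at least quadratic in $n$ when the deadlines are unrestricted.

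In this paper we remove the quadratic dependence. We give a deterministic FPTAS with running time $\tO(n+\min\{n/\eps^{4/3},\,n^{3/2}/\eps,\,T/\eps^{5/2}\})$, where $T$ is the number of distinct deadlines. It applies both to minimizing the tardy weight and to maximizing the on-time weight. A simpler form of the method solves the problem exactly in $O(p_\#P\log n)$ time, where $P$ is the total processing time and $p_\#\le\sqrt{2P}$ is the number of distinct processing times. The classical algorithm of Lawler and Moore (1969) takes $O(nP)$ time.
\end{abstract}

\section{Introduction}

In \emph{job sequencing with deadlines}, the jobs in $[n]=\{1,\dots,n\}$ compete for one machine. Job $j$ has a \emph{processing time} $p_j$, a \emph{weight} $w_j$ and a \emph{deadline} $d_j$, all positive integers. It is \emph{tardy} if it completes after its deadline. The on-time jobs may be run first and in order of deadlines. After sorting so that $d_1\le\dots\le d_n$, the problem therefore reads
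\begin{align}
&\min\ \sum_{j\in[n]} w_j(1-x_j),\label{obj}\\
\text{s.t. }&\sum_{i\le j}p_ix_i\le d_j\ \text{ and }\ x_j\in\{0,1\}\qquad(j\in[n]).\label{cons}
\end{align}
We call this the \emph{min version}. In the \emph{max version}, the objective (\ref{obj}) is replaced by $\max\sum_jw_jx_j$. The two versions have the same optimal solutions, but an approximate solution for one need not be good for the other. We write $p(S)$ and $w(S)$ for sums over a set $S$, and call $S$ \emph{feasible} if its indicator vector satisfies (\ref{cons}).

The problem models the acceptance of orders with delivery dates and, more generally, the spending of a budget that arrives in instalments. For this reason the max version is also studied as the \emph{multiperiod binary knapsack problem}~\cite{GBG}. When all deadlines coincide, it is the 0-1 knapsack problem.

\paragraph{Complexity of job sequencing.} The problem is one of Karp's original NP-complete problems~\cite{Karp}. It is solvable in $O(n\log n)$ time for unit weights~\cite{Moore}, and in $O(n\min\{P,d_n\})$ time after sorting in general~\cite{LM}, where $P=p([n])$.

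\subsection{Theoretical motivations and contributions}

\paragraph{Known results.} Sahni~\cite{Sahni} gave an FPTAS for the max version with running time $O(n^2/\eps)$. Gens and Levner~\cite{GL} obtained essentially the same bound for the min version. Gao, Birge and Gupta~\cite{GBG} gave faster schemes for the max version when the number $T$ of distinct deadlines is small. For $T=\Theta(n)$, each of their bounds is at least quadratic in $n$.

For knapsack, the scheme of Ibarra and Kim~\cite{IK} is already near-linear in $n$. Later work~\cite{KP,Chan,Jin} led to $\tO(n+\eps^{-2})$ time~\cite{CLMZ,Mao}, and recently to an exponent slightly below two~\cite{CLMZ2}. Li and Lee~\cite{LL} retain near-linear dependence on $n$ under an additional cardinality constraint. This contrast raises our main question: \emph{Does job sequencing with deadlines have an FPTAS whose running time is near-linear, or even subquadratic, in $n$?}

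Exact algorithms show a similar gap. Knapsack can be solved in $O(p_\#P)$ time after sorting~\cite{KP}, where $p_\#$ is the number of distinct values $p_j$. With deadlines, the Lawler--Moore bound has been improved in the special case $w_j=p_j$~\cite{BFHSW,SS}, down to near-linear time in $P$~\cite{FW}. For general weights, the improvements we know of require few distinct deadlines or small weights~\cite{HMS}. So we also ask: \emph{Can the knapsack bound be matched for arbitrary weights and deadlines?}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Reference}&\textbf{Year}&\textbf{Version}&\textbf{Time Complexity}\\\hline\hline
\cite{Sahni}&1976&max&$O(n^2/\eps)$\\\hline
\cite{GL}&1981&min&$O(n^2\log n+n^2/\eps)$\\\hline
\cite{GBG}&2021&max&$\tO(\min\{n+T^{13/4}/\eps^{9/4},\ n+T^2/\eps^3,\ nT/\eps^2,\ n^2/\eps\})$\\\hline
This Paper&2026&both&$\tO(n+\min\{n/\eps^{4/3},\ n^{3/2}/\eps,\ T/\eps^{5/2}\})$\\\hline
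\end{tabular}
\caption{Approximation schemes for job sequencing with $T$ distinct deadlines.}
\label{tab}
\end{table}

\paragraph{Our contributions.} The answer to both questions is yes, up to logarithmic factors. Theorem~\ref{main} gives the deterministic FPTAS in the last row of Table~\ref{tab}. It is near-linear in $n$, and it improves on $n^2/\eps$ by a factor of at least $\sqrt n$, up to logarithms, for every $\eps$. It matches or improves every earlier bound in the table, except the first bound of~\cite{GBG} when $T<\eps^{-1/9}$. Theorem~\ref{exact} in Appendix~\ref{appexact} gives an exact algorithm with running time $O(p_\#P\log n)$. This is at most $O(P^{3/2}\log n)$, and also at most $O(np_{\max}^2\log n)$.

We count arithmetic operations and comparisons. The numbers used by the FPTAS are longer than the input numbers by at most a constant factor plus $O(\log(n/\eps))$ bits. Its operation count does not depend on the magnitudes of the processing times or deadlines.

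\subsection{Technique Overview}

We start from the approach of Li and Lee~\cite{LL}, which builds on Chan's functional view of knapsack~\cite{Chan}. Items of large profit are rounded geometrically into classes. Each class defines a convex function, so it can be convolved with a table quickly along parallel slices. Items of small profit are handled by a continuous relaxation.

Deadlines obstruct both parts. The jobs of a class are scattered through the deadline order, so they cannot be processed together. Moreover, the relaxation can be poor even if every job is small. Take unit weights, $p_j=2^{j+r}$ and $d_j=p_j+2^{j+1}$, where $2\le r\ll n$. Then $\Theta(n/r)$ jobs can be on time, whereas $x_j=1/2$ satisfies all the inequalities in (\ref{cons}).

Our main contribution is a recursion that replaces the deadlines by deadline-free subproblems with $O(n\log(2T))$ jobs in total. Both parts of the approach are valid in these subproblems. Consider a block of consecutive jobs, and a partial solution that enters the block with much less weight than the best partial solution. We show that it suffices to compare it with one \emph{reference solution}, by one inequality. If the inequality holds, it implies all deadlines of the block. If it fails, the reference solution supplies a better continuation. Only partial solutions close to the best one need the recursion. We store each partial solution with a precision proportional to its distance from the best one, and the rounding errors then telescope on every level of the recursion.

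Section~\ref{secfree} adapts known knapsack techniques. Convex convolution goes back to~\cite{SMAWK,KP}. Letting many classes share one table is due to Chan~\cite{Chan}, and our explicit choice of table spacings is a variant of a construction of Jin~\cite{Jin}. We give full proofs because we must both add and remove jobs, with errors measured from a prescribed origin. Blocks of nearby deadlines were used for $w_j=p_j$ in~\cite{SS}. Our exact algorithm also resembles the folklore recursion for counting lattice paths under a staircase.

\section{Job Preprocessing}\label{secpre}

Throughout, $0<\eps\le1/2$. A solution is \emph{$\eps$-approximate} if its objective value is at most $(1+\eps)\OPT$ in the min version, or at least $(1-\eps)\OPT$ in the max version. The following scaling is standard and is proved in Appendix~\ref{apppre}.

\begin{proposition}\label{scale}
In $O(n\log n)$ time we can either solve the instance, or construct an instance on a subset of its jobs with new integer weights between $1$ and $O(n^2/\eps)$, such that every $\eps$-approximate solution of the new instance is $3\eps$-approximate for the original one.
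\end{proposition}

Hence we assume that $W=w([n])=O(n^3/\eps)$.

\begin{definition}[States and lists]
A \emph{state} is a pair $(t,v)$ of integers, called its \emph{time} and its \emph{value}. A \emph{list} $F$ is a finite set of states, and $\Top(F)$ is its largest value. The list \emph{covers} a pair $(t,v)$ of real numbers if it contains a state $(t',v')$ with $t'\le t$ and $v'\ge v$. For a list $K$ and a set $B$ of jobs, let
\begin{align*}
F\oplus K&=\{(t+t',v+v'):(t,v)\in F,\ (t',v')\in K\},\\
F+B&=F\oplus\{(p(B),w(B))\}.
\end{align*}
\end{definition}

\begin{definition}[Geometric rounding]
Let $\rho\le1/2$ be a power of two. For an integer $y$ with $2^e\le|y|<2^{e+1}$, let $\langle y\rangle$ be the largest multiple of $\max\{1,\rho2^e\}$ that is at most $y$. Let $\langle0\rangle=0$. For an integer \emph{origin} $o$, the list $\Prune_o(F)$ contains one state $(t,v)\in F$ of least time for each value of $\langle v-o\rangle$.
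\end{definition}

\begin{lemma}\label{prune}
If $F$ covers $(t,v)$, then $\Prune_o(F)$ covers $(t,v-\rho|v-o|)$. If all values in $F$ are within $O(W)$ of $o$, then $\Prune_o(F)$ has $O(\rho^{-1}\log(2W))$ states.
\end{lemma}
\begin{proof}
We have $y-\rho|y|\le\langle y\rangle\le y$. This gives the first claim when $(t,v)\in F$. It extends to covered pairs because $v\mapsto v-\rho|v-o|$ is increasing. For the second claim, each range $[2^e,2^{e+1})$ contains at most $1/\rho$ rounded magnitudes.
\end{proof}

\section{Algorithm for Jobs Without Deadlines}\label{secfree}

In this section we ignore the deadlines. We are given a list $F$, a set $I$ of jobs, an origin $o$, and a sign $\sigma\in\{+1,-1\}$ that says whether jobs are added or removed. A state is \emph{derived} if it equals $(t+\sigma p(Z),v+\sigma w(Z))$ for some $(t,v)\in F$ and $Z\subseteq I$.

\begin{definition}[Requests]
A \emph{request} is a triple $(t,v,Z)$ such that $F$ covers $(t,v)$ and $Z\subseteq I$. Its \emph{size} is $\Delta=|v-o|+w(Z)$. A list \emph{serves the request with error $E$} if it covers
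\[
(t+\sigma p(Z),\ v+\sigma w(Z)-E).
\]
\end{definition}

The following theorem is all that later sections need.

\begin{theorem}\label{ext}
Let $0<\eta\le1/2$, let $|I|\le m$ with $m\ge1$, and suppose that all values in $F$ are within $W$ of $o$. We can compute a list $\Ext^\sigma(F,I,o)$ of $\tO(1/\eta)$ derived states that serves every request of size $\Delta$ with error $\eta\Delta$. The running time is
\[
\tO\big(|F|+m+\min\{m/\eta^{4/3},\ m^{3/2}/\eta,\ 1/\eta^{5/2}\}\big).
\]
Here $\tO$ suppresses powers of $\log(2mW|F|/\eta)$.
\end{theorem}

We first treat the requests of size at most $D$, for a power of two $D\ge1$. Let $\rho=2^{-L}$, where $L$ is the least positive integer with
\begin{equation}\label{rho}
(30L+48)\rho\le\eta .
\end{equation}
Then $1/\rho=O(\eta^{-1}\log(1/\eta))$. Jobs of weight above $D$ occur in no such request. A remaining job is \emph{large} if $w_j>\rho D$, and \emph{small} otherwise. Each request of size at most $D$ contains at most $k=\min\{m,1/\rho\}$ large jobs.

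\subsection{Discretizing the value domain}

The \emph{class} of a large job $j$ is the number $y=\langle\sigma w_j\rangle$. Since $\rho D$ and $D$ are powers of two, we have $\rho D\le|y|\le D$. Hence there are at most $\min\{m,(L+1)/\rho\}\le(L+1)k$ classes.

We will store lists as tables over the values $o+i\beta$, where $i$ is an integer and $\beta$ is a \emph{spacing}. Every change of spacing causes a rounding error, so we want to use few spacings. Let $q$ be the power of two with $\sqrt k\le q<2\sqrt k$, and put
\[
b=\rho D/q,\qquad u=\rho D/q^2 .
\]

\begin{lemma}\label{spacing}
We can assign to each class $y$ a spacing $\beta\in[b,3b]$ and an integer $\ell\ne0$ with $y-u\le\ell\beta\le y$, in $\tO(1)$ time per class, so that at most $5q(L+1)$ distinct spacings are used.
\end{lemma}
\begin{proof}
See Appendix~\ref{appspacing}.
\end{proof}

\subsection{Fast convolution for large jobs}

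If the jobs of a class are sorted by increasing $\sigma p_j$, the prefix sums of $\sigma p_j$ form a convex sequence. The next lemma, which is well known, therefore processes a whole class at once.

\begin{lemma}[Convolution along slices]\label{conv}
Let $A$ be an array of length $N$ with entries in $\mathbb Z\cup\{\infty\}$, taken to be $\infty$ outside its range. Let $c_0,\dots,c_r$ be a convex integer sequence, and let $\ell\ne0$ be an integer. The values
\[
A'[i]=\min_{0\le\theta\le r}\{A[i-\theta\ell]+c_\theta\}
\]
and their minimizers can be computed for all $i$ in the range of $A$ in $O(N+r)$ time.
\end{lemma}
\begin{proof}
See Appendix~\ref{appconv}.
\end{proof}

\begin{lemma}\label{large}
In $\tO(|F|+m+k^{3/2}/\rho)$ time we can compute a list of derived states that serves, with error $(15L+17)\rho D$, every request of size at most $D$ whose jobs are all large.
\end{lemma}
\begin{proof}
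See Appendix~\ref{applarge}.
\end{proof}

\subsection{Continuous relaxation for small jobs}

Sort the small jobs by increasing $\sigma p_j/w_j$. Let $K$ consist of the states $(\sigma p(Q),\sigma w(Q))$ for all prefixes $Q$ of this order, including the empty prefix.

\begin{lemma}\label{small}
For every set $Z$ of small jobs, $K$ covers $(\sigma p(Z),\sigma w(Z)-\rho D)$.
\end{lemma}
\begin{proof}
Minimize $\sum_j\sigma p_jx_j$ over the small jobs, subject to $\sum_jw_jx_j=w(Z)$ and $0\le x_j\le1$. The minimum is at most $\sigma p(Z)$. It is attained by a prefix followed by at most one fractional job. Round that job down if $\sigma=+1$, and up if $\sigma=-1$. This does not increase $\sum_j\sigma p_jx_j$, and it decreases $\sum_j\sigma w_jx_j$ by at most $\rho D$.
\end{proof}

Theorem~\ref{ext} follows by combining Lemmas~\ref{large} and~\ref{small} over all $D$. To obtain the term $m/\eta^{4/3}$, we first split $I$ into groups of about $\eta^{-2/3}$ jobs. The details are in Appendix~\ref{appext}.

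\section{Recursion over the Deadlines}\label{secrec}

Build a binary tree of height $H=\lceil\log_2T\rceil$ whose leaves are the maximal sets of jobs with a common deadline, in order. Each node is identified with the interval $J$ of jobs below it. A set $S\subseteq J$ is \emph{feasible from time $t$} if
\[
t+p(S\cap[j])\le d_j\qquad\text{for all }j\in J.
\]
All calls to $\Ext$ use the accuracy $\eta=\eps/(45H+3)$. Thus $(15H+1)\eta=\eps/3$.

\subsection{The recursive algorithm}

The procedure $\Solve(J,F)$ receives a nonempty list $F$ that represents solutions on the jobs before $J$. All times in $F$ are at most the first deadline of $J$. It returns a list that represents solutions on the jobs up to the end of $J$.

Every output state $(t',v')$ will have a \emph{trace}. This consists of a state $(t,v)\in F$ and a set $S\subseteq J$, feasible from $t$, such that
\begin{equation}\label{trace}
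t'=t+p(S),\qquad v'\le v+w(S).
\end{equation}

\paragraph{Algorithm $\Solve(J,F)$.} Let $o=\Top(F)$.
\begin{enumerate}
\item If $J$ is a leaf with deadline $d$, compute $\Ext^+(F,J,o)$ in the max version, or $\Ext^-(F+J,\,J,\,o+w(J))$ in the min version. Return the states of this list whose time is at most $d$.
\item Otherwise let $J_1,J_2$ be the left and right children of $J$. Compute $F_1=\Solve(J_1,F)$ and $F_2=\Solve(J_2,F_1)$.
\item Choose a \emph{reference solution}, consisting of $(t_0,v_0)\in F$ and $B\subseteq J$, as follows.
\begin{itemize}
\item In the max version, take a state of $F$ with $v_0=o$, and $B=\emptyset$.
\item In the min version, take a state of largest value in $F_2$, and use its trace through the two recursive calls.
\end{itemize}
\item Let $G=\{(t_0,v_0)\}\cup\{(t,v)\in\Ext^+(F,J\setminus B,o):t\le t_0\}$.
\item Let $G'=\Ext^-(G+B,\,B,\,o+w(B))$.
\item Return $F_2\cup\{(t,\min\{v,\Top(F_2)\}):(t,v)\in G'\}$.
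\end{enumerate}

Steps 4 and 5 never inspect a deadline. The next lemma shows that the single test $t\le t_0$ is enough.

\begin{lemma}\label{valid}
The list $\Solve(J,F)$ is nonempty, and each of its states has a trace.
\end{lemma}
\begin{proof}
At a leaf, traces exist because $\Ext$ returns derived states and Step 1 tests the common deadline. Consider a request that leaves all of $J$ tardy. It is served by a state of time at most $d$, so the output is nonempty.

At an internal node, we obtain traces for $F_2$ by composing those of the two recursive calls. In both versions, $B$ is feasible from $t_0$. A state of $G'$ arises from some $(t,v)\in F$ by adding a set $Z\subseteq J\setminus B$ with $t+p(Z)\le t_0$, and then a subset of $B$. Let $S$ be the union of these two sets. For every $j\in J$,
\[
t+p(S\cap[j])\le t+p(Z)+p(B\cap[j])\le t_0+p(B\cap[j])\le d_j .
\]
Lowering a value in Step 6 preserves (\ref{trace}).
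\end{proof}

We start at the root with $F=\{(0,0)\}$. Every value in $F$, $G$ or an output list is then nonnegative and at most the weight of a set of jobs. These values lie in $[0,W]$, and a shifted list is always used with an equally shifted origin. Hence Theorem~\ref{ext} applies to every call.

\subsection{Approximation error analysis}

Let $F$ and $F'$ be the input and output lists at node $J$, and let $S\subseteq J$. Define
\[
\begin{array}{lll}
\mu_J(S)=w(S),&\gamma(J)=\Top(F')-\Top(F)&\text{in the max version,}\\[2pt]
\mu_J(S)=w(J\setminus S),&\gamma(J)=w(J)-\Top(F')+\Top(F)&\text{in the min version.}
\end{array}
\]
Thus $\mu_J(S)$ is the contribution of $J$ to the objective when $S$ is on time. The number $\gamma(J)$ is the increase, over $J$, of the best objective value recorded by the algorithm.

\begin{lemma}\label{gamma}
We have $\gamma(J)\ge0$ at every node, and $\gamma(J)=\gamma(J_1)+\gamma(J_2)$ at every internal node.
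\end{lemma}
\begin{proof}
Step 6 gives $\Top(F')=\Top(F_2)$, which proves the identity. It remains to consider a leaf. In the min version, $\gamma(J)\ge0$ follows from (\ref{trace}). In the max version, a state of value $o$ together with $Z=\emptyset$ is a request of size zero. It is served without error, so $\Top(F')\ge o$.
\end{proof}

The following lemma is the core of the analysis. Note that the coefficient of $\delta$ does not grow with the height.

\begin{lemma}\label{core}
Let $J$ have height at most $h\le H$. Suppose that $F$ covers $(t,v)$ and that $S\subseteq J$ is feasible from $t$. Put
\[
\delta=\Top(F)-v,\qquad M=\mu_J(S)+\gamma(J).
\]
Then $F'$ covers
\[
\big(t+p(S),\ \ v+w(S)-5\eta\delta-(15h+1)\eta M\big).
\]
\end{lemma}
\begin{proof}
Both $\delta$ and $M$ are nonnegative. At a leaf, apply Theorem~\ref{ext} to the request $(t,v,S)$ in the max version, or to $(t+p(J),v+w(J),J\setminus S)$ in the min version. The error is $\eta(\delta+\mu_J(S))$. The covering state has time at most $t+p(S)\le d$, so Step 1 keeps it.

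For an internal node we use induction and distinguish two cases.

\medskip\noindent\textbf{(I) The case $\delta\le M$.}
Let $S_i=S\cap J_i$ and $M_i=\mu_{J_i}(S_i)+\gamma(J_i)$. By Lemma~\ref{gamma}, we have $M_i\ge0$ and $M_1+M_2=M$. By induction, $F_1$ covers $(t+p(S_1),v_1)$, where
\[
v_1=v+w(S_1)-E_1,\qquad E_1=5\eta\delta+(15h-14)\eta M_1\le M .
\]
The quantity $\Top(F_1)-\Top(F)-w(S_1)$ equals $\gamma(J_1)-\mu_{J_1}(S_1)$ in the max version, and its negative in the min version. In either case it is at most $M_1$. Therefore
\[
\Top(F_1)-v_1\le\delta+M_1+E_1\le3M .
\]
The set $S_2$ is feasible from $t+p(S_1)$. Applying the induction hypothesis to $J_2$ shows that $F_2$ covers $(t+p(S),v+w(S)-E)$, where
\[
E=E_1+15\eta M+(15h-14)\eta M_2=5\eta\delta+(15h+1)\eta M .
\]
Since $F_2\subseteq F'$, the claim follows.

\medskip\noindent\textbf{(II) The case $\delta>M$.}
Let $Z=S\setminus B$ and $Y=B\setminus S$, and recall that $v=o-\delta$. We first show that
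\begin{equation}\label{three}
v+w(Z)\le v_0\le o,\qquad w(Y)\le\delta,\qquad v+w(S)\le\Top(F_2).
\end{equation}
In the max version, $Z=S$ and $Y=\emptyset$. Since $w(S)\le M<\delta$, we get $v+w(S)\le o=v_0\le\Top(F_2)$, which gives (\ref{three}).

In the min version, $w(Y)\le\mu_J(S)\le\delta$ and $v\le o-\gamma(J)$. The reference solution satisfies
\[
v_0+w(B)\ge\Top(F_2)=o-\gamma(J)+w(J)\ge v+w(J).
\]
Hence $v_0\ge v+w(J\setminus B)\ge v+w(Z)$ and $\Top(F_2)\ge v+w(S)$. Also $v_0\le o$, because $(t_0,v_0)\in F$. This proves (\ref{three}). In both versions it follows that $w(Z)\le\delta$.

Put $\bar v=v+w(Z)-2\eta\delta$. We claim that $G$ covers $(t+p(Z),\bar v)$.
\begin{itemize}
\item If $t+p(Z)\le t_0$, apply Theorem~\ref{ext} to the request $(t,v,Z)$, whose size is at most $2\delta$. The covering state passes the test in Step 4.
\item If $t+p(Z)>t_0$, the state $(t_0,v_0)$ itself covers the pair, by (\ref{three}).
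\end{itemize}
Consequently $(t+p(Z)+p(B),\,\bar v+w(B),\,Y)$ is a request for the call in Step 5. By (\ref{three}) we have $|\bar v-o|\le\delta+2\eta\delta\le2\delta$, so its size is at most $3\delta$. Since $S=Z\cup(B\setminus Y)$, the list $G'$ covers
\[
(t+p(S),\ v+w(S)-5\eta\delta).
\]
By the last inequality of (\ref{three}), this pair remains covered after Step 6.
\end{proof}

\section{Putting the Pieces Together}

The main algorithm applies Proposition~\ref{scale}, computes $\Solve([n],\{(0,0)\})$, and returns the job set in the trace of a state of largest value.

\begin{theorem}\label{main}
For both the min version and the max version of job sequencing with deadlines, an $\eps$-approximate solution can be computed deterministically in time
\[
\tO\big(n+\min\{n/\eps^{4/3},\ n^{3/2}/\eps,\ T/\eps^{5/2}\}\big).
\]
\end{theorem}
\begin{proof}
Consider the scaled instance and let $\gamma=\gamma([n])$. By Lemma~\ref{valid}, the returned set is feasible. Its objective value is at least $\gamma$ in the max version, and at most $\gamma$ in the min version. Apply Lemma~\ref{core} at the root to $(0,0)$ and an optimal set. Here $\delta=0$ and $M=\OPT+\gamma$.

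In the max version, $\gamma\le\OPT$, so
\[
\gamma\ge\OPT-\tfrac\eps3(\OPT+\gamma)\ge(1-\eps)\OPT .
\]
In the min version we obtain $\gamma\le\OPT+\frac\eps3(\OPT+\gamma)$, and thus
\[
\gamma\le\frac{1+\eps/3}{1-\eps/3}\,\OPT\le(1+\eps)\OPT .
\]
By Proposition~\ref{scale}, running the algorithm with $\eps/3$ in place of $\eps$ gives the stated guarantee.

\paragraph{Complexity results.} A leaf returns $\tO(1/\eta)$ states, whatever the length of its input. An internal node adds $\tO(1/\eta)$ states to the output of its right child. Every input and output list therefore has $(H+1)\cdot\tO(1/\eta)=\tO(1/\eps)$ states. Node $J$ makes at most two calls to $\Ext$, so by Theorem~\ref{ext} its own work takes time
\[
\tO\big(|J|+\min\{|J|/\eps^{4/3},\ |J|^{3/2}/\eps,\ 1/\eps^{5/2}\}\big).
\]
The nodes on one level are disjoint, there are $H+1$ levels, and there are $2T-1$ nodes. Summing gives the stated bound.

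It remains to account for the recovery of traces in Step 3 and at the end. Each state stores pointers to the at most two states from which it was formed. If jobs were added or removed, it also points to the stored set or sorted prefix that was used. Recovering one trace at $J$ visits at most one state of each list or table built in the subtree of $J$. Up to a constant factor, this costs no more than building those lists and tables. Over all nodes, it increases the running time by a factor of $O(H+1)$.
\end{proof}

\section{Conclusion}

We have given an FPTAS for the weighted number of tardy jobs whose running time is near-linear in $n$. The deadlines cost only logarithmic factors in the total number of jobs passed to the deadline-free subproblems, and in the accuracy required there. Any faster implementation of Theorem~\ref{ext} therefore carries over directly. We do not claim that the exponent $4/3$ is optimal. We also leave open whether $\tO(n+\eps^{-2})$ time is possible when the processing times are polynomially bounded.

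\appendix

\section{Proof of Proposition~\ref{scale}}\label{apppre}

\begin{proof}
\emph{Max version.} Delete the jobs with $p_j>d_j$. If no job remains, the instance is solved. Otherwise the largest remaining weight $\lambda$ is at most $\OPT$. Put $\kappa=\eps\lambda/n$, replace $w_j$ by $\lfloor w_j/\kappa\rfloor$, and delete the jobs of new weight zero. In the original units, any set loses at most $n\kappa\le\eps\OPT$. An $\eps$-approximate solution of the new instance thus has original weight at least $(1-\eps)^2\OPT$.

\emph{Min version.} If $[n]$ is feasible, the instance is solved. Otherwise, use binary search to find the least job weight $\lambda$ for which $\{j:w_j>\lambda\}$ is feasible. The set $\{j:w_j\ge\lambda\}$ is infeasible, so $\lambda\le\OPT\le n\lambda$. Put $\kappa=\eps\lambda/n$ and replace $w_j$ by $\lceil\min\{w_j,3n\lambda\}/\kappa\rceil$. In the original units, the new optimum is at most $(1+\eps)\OPT$. An $\eps$-approximate solution therefore has new cost at most $(1+\eps)^2\OPT<3n\lambda$ in these units. None of its tardy jobs had its weight truncated. Hence its original cost is at most $(1+\eps)^2\OPT\le(1+3\eps)\OPT$.
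\end{proof}

\section{Supplementary Materials of Section~\ref{secfree}}

\subsection{Proof of Lemma~\ref{spacing}}\label{appspacing}
\begin{proof}
Let $x$ be the power of two with $x\le|y|<2x$. There are at most $L+1$ possibilities for $x$. Put $\ell_0=\lfloor|y|/b\rfloor$. Since $|y|\ge\rho D\ge b$, we have $\ell_0\ge1$ and $x/(2b)\le\ell_0\le2x/b$. Let $\zeta=ub/(2x)$. Using $qu=b$, we get
\[
b\le\frac{|y|}{\ell_0}<b+\frac b{\ell_0}\le\min\{2b,\ b+4q\zeta\}.
\]
Round $|y|/\ell_0$ to the grid $\{b+i\zeta:0\le i\le4q\}$, downwards if $\sigma=+1$ and upwards if $\sigma=-1$. Let $\beta$ be the result, and let $\ell=\sigma\ell_0$. Then
\[
0\le y-\ell\beta\le\ell_0\zeta\le u,\qquad b\le\beta\le2b+\zeta\le3b.
\]
The grid depends only on $x$, so at most $(4q+1)(L+1)\le5q(L+1)$ spacings occur.
\end{proof}

\subsection{Proof of Lemma~\ref{conv}}\label{appconv}
\begin{proof}
Let $R$ bound the absolute values of all finite entries of $A$ and $c$, and put $\Lambda=4R+1$. Replace the infinite entries within the range of $A$ by $\Lambda$. Extend $c$ by $c_\theta=c_0-\Lambda\theta$ for $\theta<0$, and by $c_\theta=c_r+\Lambda(\theta-r)$ for $\theta>r$. The extended sequence is convex. A sum of two original finite entries is at most $2R$, while a sum involving a replaced or new entry exceeds $2R$. So we can recognize the infinite outputs afterwards.

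Split the indices into slices $\{i_0+s\ell\}_s$, one for each residue modulo $|\ell|$ that occurs. On one slice, we need the row minima of the matrix
\[
Q[s,s']=A[i_0+s'\ell]+c_{s-s'} .
\]
Convexity gives $Q[s,s']+Q[s+1,s'+1]\le Q[s,s'+1]+Q[s+1,s']$, so $Q$ is a Monge matrix. The algorithm of~\cite{SMAWK} finds all row minima of a square Monge matrix in time linear in its order, given constant-time access to its entries. The orders of the slices sum to $N$.
\end{proof}

\subsection{Proof of Lemma~\ref{large}}\label{applarge}
\begin{proof}
Start with $F$ as the current list. For each spacing $\beta$ in use, perform three operations.
\begin{enumerate}
\item For $|i|\le\lceil2D/\beta\rceil$, let $A[i]$ be the least time of a current state of value at least $o+i\beta$, or $\infty$ if there is none. Store that state with the entry. This takes linear time, by bucketing and suffix minima.
\item For each class $y$ with spacing $\beta$ and multiplier $\ell$, sort its jobs by increasing $\sigma p_j$. Let $c_\theta$ be the sum of the first $\theta$ of these numbers. Replace $A$ by the array $A'$ of Lemma~\ref{conv}. With $A'[i]$, store the state obtained by applying the first $\theta$ jobs, with their true weights, to the state of $A[i-\theta\ell]$, where $\theta$ is the minimizer.
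\item Make the states stored in the table the current list.
\end{enumerate}
Each job is processed once, so all states are derived. Every job of class $y$ satisfies $\sigma w_j\ge y\ge\ell\beta$. Hence the state stored at index $i$ always has value at least $o+i\beta$.

Fix a request $(t,v,Z)$ as in the lemma. We follow a pair $(\bar t,\bar v)$, initially $(t,v)$. In operation 1, round $\bar v$ down to the form $o+i\beta$. When operation 2 processes a class with job set $C$, add $\sigma p(Z\cap C)$ to $\bar t$ and $|Z\cap C|\,\ell\beta$ to $\bar v$.

Each rounding loses less than $3b$, and each job $j\in Z$ loses $\sigma w_j-\ell\beta\le\rho w_j+u$. Since $|Z|\le k\le q^2$, the total loss in $\bar v$ is at most
\[
5q(L+1)\cdot3b+\rho w(Z)+q^2u\le(15L+17)\rho D\le D .
\]
Without these losses, $\bar v$ would stay within $D$ of $o$. So it stays within $2D$ of $o$, and its index is always in the range of the table.

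By induction, the current list covers $(\bar t,\bar v)$ between tables, and $A[i]\le\bar t$ holds for $\bar v=o+i\beta$ within a table. For operation 2, this follows from $c_{|Z\cap C|}\le\sigma p(Z\cap C)$. At the end, the request is served with the claimed error.

Each table has $O(D/b)=O(\sqrt k/\rho)$ entries. There are at most $(L+1)k$ classes, and no more spacings in use than classes. This gives the running time.
\end{proof}

\subsection{Proof of Theorem~\ref{ext}}\label{appext}
\begin{proof}
We give two procedures and use the one with the smaller time bound.

\paragraph{(I) The direct procedure.} For each power of two $D$ with $1\le D\le4W$, let $F_D$ be the list of Lemma~\ref{large}, and let $K_D$ be the list of Lemma~\ref{small}. Return
\[
\Prune_o\Big(F\cup\bigcup_D\big(\Prune_o(F_D)\oplus\Prune_0(K_D)\big)\Big).
\]
The large and small jobs are disjoint for each $D$, so all states are derived. By Lemma~\ref{prune}, there are $\tO(1/\eta)$ of them.

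Since $v\mapsto v-\eta|v-o|$ is increasing, it suffices to consider requests with $(t,v)\in F$. The size $\Delta$ is then an integer between $0$ and $2W$. If $\Delta=0$, then $F$ serves the request, and the final pruning loses nothing.

Otherwise choose $D$ with $\Delta\le D<2\Delta$, and split $Z$ into its large and small jobs. Lemmas~\ref{large} and~\ref{small} together lose $(15L+18)\rho D$. By (\ref{rho}) we have $(15L+24)\rho\le1$. Hence each of the three prunings acts on a covered value within $2D$ of its origin, and loses at most $2\rho D$. The total error is at most
\[
(15L+24)\rho D\le(30L+48)\rho\Delta\le\eta\Delta .
\]

The list $\Prune_0(K_D)$ has at most $\min\{m+1,\tO(1/\rho)\}=\tO(k)$ states, so each operation $\oplus$ takes $\tO(k/\rho)$ time. There are $O(\log(2W))$ values of $D$. The total time is
\[
\tO\big(|F|+m+\min\{m^{3/2}/\eta,\ 1/\eta^{5/2}\}\big).
\]
For $m\le m_0=\lceil\eta^{-2/3}\rceil$, this is also $\tO(|F|+m/\eta^{4/3})$.

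\paragraph{(II) The grouped procedure.} Suppose that $m>m_0$ and $I\ne\emptyset$. (If $I$ is empty, use (I) with $m=1$.) Let $h=\lceil\log_2m\rceil$, and now let $\rho$ be the largest power of two with $(2h+3)\rho\le\eta$. Split $I$ into $O(m/m_0)$ groups of at most $m_0$ jobs. Apply procedure (I) to each group, with the list $\{(0,0)\}$, origin $0$, sign $\sigma$ and accuracy $\rho$. Merge the results along a balanced binary tree, replacing two lists $K_1,K_2$ by $\Prune_0(K_1\oplus K_2)$. Let $K$ be the final list, and return
\[
\Prune_o\big(\Prune_o(F)\oplus K\big).
\]
Again the output consists of $\tO(1/\eta)$ derived states.

We claim that a list at height $i\le h$ covers
\[
\big(\sigma p(Z),\ \sigma w(Z)-(2i+1)\rho\,w(Z)\big)
\]
for every subset $Z$ of its jobs. This holds for $i=0$ by (I). The operation $\oplus$ preserves the relative error. The subsequent pruning acts on a value of magnitude at most $2w(Z)$, so it loses at most $2\rho w(Z)$. This proves the claim.

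Thus $\Prune_o(F)\oplus K$ serves a request of size $\Delta$ with error $(2h+1)\rho\Delta\le\Delta$. The last pruning loses at most $2\rho\Delta$, so the total error is at most $\eta\Delta$.

Each group takes $\tO(m_0^{3/2}/\eta)=\tO(\eta^{-2})$ time, and so does each merge. The total time is $\tO(|F|+(m/m_0)\eta^{-2})=\tO(|F|+m/\eta^{4/3})$.
\end{proof}

\section{Application to Exact Algorithms}\label{appexact}

Here the weights are arbitrary, and Proposition~\ref{scale} is not used. We index tables by time, and form classes of jobs with equal processing time.

\begin{theorem}\label{exact}
For $n\ge2$, the problem $1\|\sum w_jU_j$ can be solved exactly and deterministically in $O(p_\#P\log n)$ time.
\end{theorem}
\begin{proof}
Replace each $d_j$ by $\min\{d_j,P\}$, and build the tree of Section~\ref{secrec}. For an array $f$ and a set $J$ of jobs, define
\[
(f\otimes J)(t)=\max_{Z\subseteq J}\{f(t-p(Z))+w(Z)\}.
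\]
Its values on an interval $(x,y]$ depend only on the values of $f$ on $(x-p(J),y]$. Sort each class in $J$ by decreasing weight, so that its prefix sums are concave. We apply Lemma~\ref{conv} once per class, with signs reversed and with $\ell$ equal to the processing time of the class. This computes $f\otimes J$ on $(x,y]$ in $O(p_\#(y-x+p(J)))$ time. The sorted classes of all nodes are obtained from one initial sort by splitting them down the tree.

Consider a node $J$ with first deadline $a$ and last deadline $z$. Let $f^-(t)$ be the largest weight of a feasible set of total processing time exactly $t$ among the jobs before $J$, or $-\infty$ if there is none. Define $f^+(t)$ in the same way for the jobs up to the end of $J$. Then $f^-(t)=-\infty$ for $t>a$, and $f^+(t)=-\infty$ for $t>z$. A set of total processing time at most $a$ cannot violate a deadline of $J$, so
\begin{equation}\label{free}
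f^+(t)=(f^-\otimes J)(t)\qquad(t\le a).
\end{equation}

We describe a recursion that receives $f^-$ on $(a-p(J),a]$ and returns $f^+$ on $(a,z]$. At a leaf, $a=z$ and there is nothing to do. Otherwise, let the children $J_1$ and $J_2$ have deadline ranges $[a,z_1]$ and $[a_2,z]$, and let $g$ be the table between them.
\begin{enumerate}
\item Recurse on $J_1$ to obtain $g$ on $(a,z_1]$. Above $z_1$ we have $g=-\infty$.
\item Compute $g=f^-\otimes J_1$ on $(a-p(J_2),a]$, using (\ref{free}) for $J_1$. This needs only the given part of $f^-$. Now $g$ is known on $(a-p(J_2),a_2]$.
\item Recurse on $J_2$ to obtain $f^+$ on $(a_2,z]$. The required input is $g$ on $(a_2-p(J_2),a_2]$, which is known.
\item Compute $f^+=g\otimes J_2$ on $(a,a_2]$, using (\ref{free}) for $J_2$.
\end{enumerate}

Apart from the recursive calls, node $J$ takes $O(p_\#(p(J)+z-a))$ time. On each level, the numbers $p(J)$ sum to at most $P$, and so do the numbers $z-a$. The recursion therefore takes $O(p_\#P\log n)$ time. This also bounds the time for sorting, because $n\le P$.

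At the root, $f^-(0)=0$ and all other entries of $f^-$ are $-\infty$. The recursion gives $f^+$ on $(d_1,d_n]$, and one more application of (\ref{free}) gives it on $[0,d_1]$. The largest entry is the optimal on-time weight. An optimal set is recovered from the stored maximizers.
\end{proof}

Distinct processing times are distinct positive integers, so $p_\#\le p_{\max}$ and $p_\#(p_\#+1)/2\le P$. Together with $P\le np_{\max}$, this gives the bounds $O(P^{3/2}\log n)$ and $O(np_{\max}^2\log n)$ stated in the introduction.

\end{document}
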